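\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dn}[1]{\langle #1\rangle}
\newcommand{\Lloc}{\mathbb{L}_{p,\mathrm{loc}}}

\begin{document}

\title[The stochastic heat equation on angles and polygons]
{A short proof of weighted $L_p$-regularity for the stochastic heat equation on angular and polygonal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cioica-Licht, Kim and Lee on unique solvability and higher order weighted $L_p$-regularity of the stochastic heat equation on planar angles and polygons. The proof applies It\^o's formula to $\int|u|^p\phi^{1-p}\psi\,dx$, where $\phi$ and $\psi$ are two superharmonic functions, explicit in the case of an angle. The only result on stochastic partial differential equations that we quote is Krylov's estimate on the whole plane. Green function estimates at the corner, the theory on half planes and $C^1$ domains, and Gronwall's inequality are not needed. We obtain the full range of weights, with constants that are independent of the time horizon also on polygons.
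\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the stochastic heat equation
\begin{equation}\label{eq:SHE}
du=(\Delta u+f^0+f^i_{x^i})\,dt+g^k\,dw^k_t,\quad t\in(0,T],\qquad u(0)=0,
\end{equation}
with zero Dirichlet condition on a domain $\cO\subset\bR^2$. The domain is either the angle
\[
\cD=\{(r\cos\vartheta,r\sin\vartheta):r>0,\ 0<\vartheta<\kappa_0\},\qquad 0<\kappa_0<2\pi,
\]
or a bounded polygon whose largest interior angle is $\kappa_0$. Solutions are in general singular at the corners, and their higher derivatives blow up along the whole boundary. Cioica-Licht, Kim and Lee \cite{CKL} measure these two effects by the distance $r$ to the set of vertices and the distance $\rho$ to the boundary. They prove that for $p\ge2$ and
\begin{equation}\label{eq:theta}
p\Big(1-\frac{\pi}{\kappa_0}\Big)<\theta<p\Big(1+\frac{\pi}{\kappa_0}\Big)
\end{equation}
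the equation has a unique solution in a weighted Sobolev space of order one, and that
\[
\E\int_0^T\!\!\int_\cO\sum_{k=0}^{m+1}|\rho^{k-1}D^ku|^p\,r^{\theta-2}\,dx\,dt
\]
is bounded by the corresponding norms of the data.

We give a new proof of all the main results of \cite{CKL}. Theorem~\ref{thm:angle} contains \cite[Theorem~2.8 and Corollary~2.11]{CKL} (angular domains), Theorem~\ref{thm:polygon} contains \cite[Theorems~5.4 and~5.6]{CKL} (polygons), and Corollary~\ref{cor:lift} contains their key estimate \cite[Theorem~2.5]{CKL}. At no extra cost we work with the mixed weight
\[
W=W_{\theta,\Theta}:=r^{\theta-2}(\rho/r)^{\Theta-2},
\]
where
\begin{equation}\label{eq:Theta}
1<\Theta<p+1.
\end{equation}
The solvability theorems of \cite{CKL} correspond to $\Theta=2$.

The idea is as follows. Put $a=1-\theta/p$ and $b=1-(\Theta-1)/p$. Then \eqref{eq:theta} and \eqref{eq:Theta} say that $|a|<\pi/\kappa_0$ and $0<b<1$. Under these conditions one can write down strictly superharmonic functions
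\[
\phi\sim r^{a}(\rho/r)^{b}\qquad\text{and}\qquad\psi\sim r^{-a}(\rho/r)^{1-b}.
\]
In It\^o's formula for $\int|u|^p\phi^{1-p}\psi\,dx$, the Laplacian contributes at most
\[
\int|u|^p\phi^{1-p}\psi\Big((p-1)\frac{\Delta\phi}{\phi}+\frac{\Delta\psi}{\psi}\Big)dx\le-c\int|u/\rho|^p\,W\,dx .
\]
This controls $u/\rho$, and not merely $u/r$. Hence all derivatives can be estimated on discs that stay away from the boundary, and no boundary regularity theory is needed. On a polygon we glue the functions $\phi$ and $\psi$ instead of the solutions, and the proof is otherwise the same.

The earlier proofs known to us rest on pointwise estimates of the Green function near the vertex. The proof in \cite{CKL} uses the kernel bounds of Kozlov and Nazarov \cite{KN}, the estimate of the stochastic convolution from \cite{CKLL} and the theory on $C^1$ domains \cite{Kim04}. For polygons it adds a maximal inequality in time and a Gronwall argument. Solvability for all $\Theta$ in \eqref{eq:Theta} is due to Cioica-Licht \cite{Cio} and to Kim, Lee and Seo \cite{KLS}, who use finer kernel bounds. From such bounds Cioica-Licht, Lorist and Werner \cite{CLW} derive a bounded $H^\infty$-calculus, which gives another route to the angular case. The papers \cite{KLS,CLW} also go further in directions that we do not pursue, such as cones in higher dimensions.

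Several ingredients of our proof are borrowed. The division into an estimate of order zero and an interior estimate goes back to Krylov \cite{Kry99b}. Kim \cite{Kim14} combined it with It\^o's formula and Hardy's inequality to treat stochastic equations on non-smooth domains, for a small range of powers of $\rho$. Closest to our argument is the work of Seo \cite{Seo23,Seo24} on deterministic equations in non-smooth domains, including cones. His general theorem uses Hardy's inequality and powers of one superharmonic function as weights, and he points out in \cite{Seo23} that the approach can be applied to the stochastic heat equation. The functions $\phi$ and $\psi$ are strong barriers in the sense of Ancona \cite{Anc}. Lemma~\ref{lem:ground} is a form of the classical ground state substitution, with a pair of functions as in Schur's test; see \cite{BJLP} for a nonlocal $L_p$-version with $\psi=\phi^{p-1}$. What we add is the choice of two barriers of opposite homogeneity. It gives the whole range \eqref{eq:theta} in one computation and reduces the role of the geometry to Lemma~\ref{lem:barrier}.

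In Section~\ref{sec:angle} we state the two estimates that we need and deduce the results on angular domains. The estimates are proved in Section~\ref{sec:proof}. Section~\ref{sec:rep} verifies the representation formula that is part of \cite[Theorem~2.8]{CKL}; nothing else depends on it. Polygons are treated in Section~\ref{sec:polygon}.

\medskip
\noindent\textbf{Notation.}
We fix $p\in[2,\infty)$, $p'=p/(p-1)$ and $T\in(0,\infty)$. The $w^k$, $k\in\mathbb N$, are independent Wiener processes relative to a filtration $(\mathcal F_t)$ on a complete probability space $\Omega$, and $\mathcal F_0$ contains the null sets. We put $\Omega_T=\Omega\times(0,T]$ and sum over $i$ and $k$ in expressions such as \eqref{eq:SHE}. The vector of spatial derivatives of order $k$ is $D^ku$, and $|\cdot|$ is the Euclidean or the $\ell_2$-norm. By $\Lloc$ we denote the predictable functions on $\Omega_T\times\cO$ that lie in $L_p(\Omega_T\times K)$ for every compact $K\subset\cO$. The letters $N$ and $c$ stand for positive constants, and $A\sim B$ means $cB\le A\le NB$. Note that $\rho\le r$ and that both functions are $1$-Lipschitz.

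Let $\Gamma(t,x,y)$ be the Dirichlet heat kernel of $\cO$, that is, the transition density of the Brownian motion with generator $\Delta$ killed on leaving $\cO$. Let $P_t$ be its semigroup. We use only properties that hold on every open set: $\Gamma$ is smooth and symmetric, $0\le\Gamma(t,x,y)\le\gamma_t(y-x)$ with the Gaussian kernel $\gamma_t$, and
\begin{equation}\label{eq:semigroup}
P_t\varphi=\varphi+\int_0^tP_s\Delta\varphi\,ds,\qquad\varphi\in C_c^\infty(\cO).
\end{equation}

\section{The stochastic heat equation on angular domains}\label{sec:angle}

In Sections~\ref{sec:angle}--\ref{sec:rep} we have $\cO=\cD$. We keep the letter $\cO$ because everything except Corollary~\ref{cor:lift} and the proof of Lemma~\ref{lem:barrier} is written so as to apply to polygons as well.

We collect the data in $\ff=(f^0,f,g)$, where $f=(f^1,f^2)$ and $g=(g^k)$ is $\ell_2$-valued. For $\theta,\Theta\in\bR$ and $m\in\{0,1,\dots\}$ let
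\begin{gather*}
\|v\|^p=\|v\|_{\theta,\Theta}^p:=\E\int_0^T\!\!\int_\cO|v|^p\,W_{\theta,\Theta}\,dx\,dt,
\qquad
[u]_m:=\sum_{k=0}^m\|\rho^{k-1}D^ku\|,\\
\dn{\ff}_m:=\sum_{k=0}^{(m-1)\vee0}\|\rho^{k+1}D^kf^0\|+\sum_{k=0}^m\big(\|\rho^kD^kf\|+\|\rho^kD^kg\|\big).
\end{gather*}
These quantities are infinite if one of the derivatives is not a function.

\begin{defn}\label{def:sol}
Let $u$ and $\ff$ belong to $\Lloc$. We call $u$ a solution with data $\ff$ if for every $\varphi\in C_c^\infty(\cO)$ and almost every $(\omega,t)$,
\begin{equation}\label{eq:weak}
(u(t),\varphi)=\int_0^t\big[(u,\Delta\varphi)+(f^0,\varphi)-(f^i,\varphi_{x^i})\big]ds+\int_0^t(g^k,\varphi)\,dw^k_s .
\end{equation}
\end{defn}

The boundary condition will be expressed by $[u]_0=\|u/\rho\|<\infty$. Clearly \eqref{eq:weak} is preserved under limits in $\Lloc$. If $\zeta\in C^\infty(\cO)$, then testing with $\zeta\varphi$ shows that $\zeta u$ is a solution with data
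\begin{equation}\label{eq:product}
\ff_\zeta:=\big(\zeta f^0-f\cdot\nabla\zeta+u\Delta\zeta,\ \ \zeta f-2u\nabla\zeta,\ \ \zeta g\big).
\end{equation}
Fix $\eta\in C_c^\infty(B_{1/2}(0))$ with $\eta=1$ on $B_{1/4}(0)$. Let $\zeta_n$ be the product of $\eta(x/n)$ and the mollification at scale $1/n$ of the indicator of $\{x\in\cO:\rho(x)>2/n\}$. Then $\zeta_n\in C_c^\infty(\cO)$, on each compact subset of $\cO$ we have $\zeta_n=1$ for large $n$, and
\begin{equation}\label{eq:cutoff}
|\zeta_n|+\rho|D\zeta_n|+\rho^2|D^2\zeta_n|\le N\qquad\text{for all }n.
\end{equation}

\begin{remark}[The solution class of \cite{CKL}]\label{rem:class}
In \cite{CKL}, \eqref{eq:weak} is required almost surely for all $t\le T$. This is only a choice of version. Indeed, on each open $G\Subset\cO$ the right-hand side of \eqref{eq:weak} defines a continuous adapted process in the separable Hilbert space $H^{-2}(G)$, which equals $u$ for almost every $(\omega,t)$. These processes are consistent as $G$ increases.

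Further, \cite{CKL} uses the closure $\mathring K^1_{p,\theta-p}(\cO)$ of $C_c^\infty(\cO)$ in the norm given by $\int(|v/r|^p+|\nabla v|^p)r^{\theta-2}dx$. With equivalent norms,
\begin{equation}\label{eq:hardy}
\mathring K^1_{p,\theta-p}(\cO)=\Big\{v:\int_\cO\big(|v/\rho|^p+|\nabla v|^p\big)r^{\theta-2}dx<\infty\Big\}.
\end{equation}
For `$\supset$', use $\rho\le r$, note that $\zeta_nv\to v$ by \eqref{eq:cutoff} and dominated convergence, and mollify. For `$\subset$', let $v\in C_c^\infty(\cO)$ and apply Hardy's inequality $\int|z/\rho|^p\le N\int|\nabla z|^p$ to $z=r^{(\theta-2)/p}v$. This inequality holds on bounded Lipschitz domains \cite{Nec}. On $\cD$ it follows from the one-dimensional inequality on lines parallel to the bisector.

The class $\cK^1_{p,\theta,0}(\cO,T)$ of \cite{CKL} consists of the predictable $u\in L_p(\Omega_T;\mathring K^1_{p,\theta-p}(\cO))$ with $u(0)=0$ and $du=(f^0+f^i_{x^i})dt+g^kdw^k_t$ for some $\ff$ such that
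\begin{equation}\label{eq:CKLdata}
\|rf^0\|_{\theta,2}+\|f\|_{\theta,2}+\|g\|_{\theta,2}<\infty .
\end{equation}
Condition \eqref{eq:CKLdata} is also the hypothesis on the data in the existence theorems of \cite{CKL}. Under this hypothesis, by \eqref{eq:hardy}, the solutions of \eqref{eq:SHE} in $\cK^1_{p,\theta,0}(\cO,T)$ are exactly the solutions with $[u]_1<\infty$ for $\Theta=2$. Moreover, for $\Theta=2$ the sum in \eqref{eq:CKLdata} dominates $\dn{\ff}_0$, and $[u]_1$ dominates the norm $\|u/r\|+\|\nabla u\|$ used in \cite{CKL}.
\end{remark}

We call a pair $(a,b)$ \emph{admissible} if $|a|<\pi/\kappa_0$ and $0<b<1$, and we put
\[
h_{a,b}:=r^a(\rho/r)^b .
\]

\begin{lemma}[Barriers]\label{lem:barrier}
For every admissible $(a,b)$ there is $\phi\in C^\infty(\cO)$ such that
\begin{equation}\label{eq:barrier}
\phi\sim h_{a,b},\qquad|\nabla\phi|\le N\phi/\rho,\qquad-\Delta\phi\ge c\,\phi/\rho^2,
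\end{equation}
with constants depending only on $a$, $b$ and $\cO$.
\end{lemma}

\begin{proof}[Proof for $\cO=\cD$]
Let $\nu=\pi/\kappa_0$ and $S=\sin\nu\vartheta$, so that $S\sim\rho/r$. For $A>0$ put
\[
\phi:=r^a(AS+S^b).
\]
Since $S\le S^b$, we have $\phi\sim r^aS^b$ and $|\nabla\phi|\le Nr^{a-1}S^{b-1}$. These are the first two properties. From $S''=-\nu^2S$ and $(S')^2=\nu^2(1-S^2)$ we get
\[
-r^{2-a}\Delta\phi=A(\nu^2-a^2)S+b(1-b)\nu^2S^{b-2}+(b^2\nu^2-a^2)S^b .
\]
The first two terms are positive. Choose $\delta>0$ such that, where $S\le\delta$, the modulus of the third term is at most half of the second. Then choose $A$ such that, where $S\ge\delta$, it is at most the first. This gives $-\Delta\phi\ge\frac12b(1-b)\nu^2r^{a-2}S^{b-2}\sim\phi/\rho^2$.
\end{proof}

If $\theta$ and $\Theta$ satisfy \eqref{eq:theta} and \eqref{eq:Theta}, we set
\[
a=1-\frac\theta p,\qquad b=1-\frac{\Theta-1}{p},\qquad h=h_{a,b},\qquad h^*=h_{-a,1-b}.
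\]
Both $(a,b)$ and $(-a,1-b)$ are admissible, and $hh^*=\rho/r$. Comparing exponents, we find
\begin{equation}\label{eq:dictionary}
W=\Big(\frac{\rho}{h}\Big)^p\frac1{\rho r}=\rho^{p-2}h^{1-p}h^*,
\qquad
W^{1-p'}=\Big(\frac{\rho}{h^*}\Big)^{p'}\frac1{\rho r}.
\end{equation}

The next two estimates are proved in Section~\ref{sec:proof}.

\begin{lemma}[Interior estimate]\label{lem:interior}
Let $\theta,\Theta\in\bR$ and $m\ge0$. Every solution $u$ with data $\ff$ satisfies
\[
[u]_{m+1}\le N\big([u]_0+\dn{\ff}_m\big),\qquad N=N(p,\theta,\Theta,m).
\]
\end{lemma}

\begin{thm}[Key estimate]\label{thm:key}
Assume \eqref{eq:theta} and \eqref{eq:Theta}. Every solution $u$ with data $\ff$ and $[u]_0<\infty$ satisfies
\[
[u]_0\le N\dn{\ff}_0,\qquad N=N(p,\theta,\Theta,\cO).
\]
\end{thm}

To prove existence we need solutions with $[u]_0<\infty$ for a dense set of data. The barriers provide them. We call a measurable function $U\ge0$ on $\cO$ \emph{small} if $U/h_{a,b}$ is bounded for every admissible pair $(a,b)$.

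\begin{lemma}\label{lem:small}
\textup{(i)} For compact $K\subset\cO$, the function $U_K:=\int_0^\infty P_t1_K\,dt$ is small.

\textup{(ii)} Assume \eqref{eq:theta} and \eqref{eq:Theta}. If $U$ is small, then $U/\rho$ belongs to $L_p(\cO,W\,dx)$ and to $L_{p'}(\cO,W^{1-p'}dx)$.
\end{lemma}

\begin{proof}
(i) A function $\phi$ as in \eqref{eq:barrier} is positive and satisfies $-\Delta\phi\ge c1_K$. Let $X$ be a Brownian motion with generator $\Delta$ started at $x$. Let $\tau_n$ be its exit times from open sets $G_n\Subset\cO$ that increase to $\cO$. By It\^o's formula,
\[
c\,\E\int_0^{\tau_n}1_K(X_t)\,dt\le\phi(x)-\E\phi(X_{\tau_n})\le\phi(x).
\]
Letting $n\to\infty$ gives $cU_K\le\phi$.

(ii) Let $(a,b)$ be any admissible pair. For small $\varepsilon>0$ the pairs $(a\pm\varepsilon,b+\varepsilon)$ are admissible too, so $U/h_{a,b}\le N(r\wedge r^{-1})^\varepsilon(\rho/r)^\varepsilon$. Hence for $q\ge1$,
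\[
\int_\cO\Big(\frac{U}{h_{a,b}}\Big)^q\frac{dx}{\rho r}\le N\int_\cO(r\wedge r^{-1})^{q\varepsilon}\Big(\frac\rho r\Big)^{q\varepsilon-1}\frac{dx}{r^2}.
\]
The last integral is finite, as one sees from polar coordinates at the vertices and the integrability of $\rho^{q\varepsilon-1}$ near an edge. Now use \eqref{eq:dictionary}.
\end{proof}

\begin{thm}[Existence, uniqueness and regularity on angular domains]\label{thm:angle}
Let $\cO=\cD$, assume \eqref{eq:theta} and \eqref{eq:Theta}, and let $\ff$ be predictable with $\dn{\ff}_0<\infty$. Then there is exactly one solution $u$ with data $\ff$ and $[u]_0<\infty$. For every $m\ge0$,
\begin{equation}\label{eq:main}
[u]_{m+1}\le N\dn{\ff}_m,
\end{equation}
where $N=N(p,\theta,\Theta,\kappa_0,m)$. Moreover, for almost every $(\omega,t,x)$,
\begin{equation}\label{eq:rep}
\begin{aligned}
u(t,x)={}&\int_0^t\!\!\int_\cO\big[\Gamma(t-s,x,y)f^0(s,y)-\Gamma_{y^i}(t-s,x,y)f^i(s,y)\big]dy\,ds\\
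&+\int_0^t\!\!\int_\cO\Gamma(t-s,x,y)g^k(s,y)\,dy\,dw^k_s .
\end{aligned}
\end{equation}
If $\Theta=2$ and \eqref{eq:CKLdata} holds, then $u$ is the unique solution in $\cK^1_{p,\theta,0}(\cO,T)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:interior} and Theorem~\ref{thm:key}, every solution with $[u]_0<\infty$ satisfies \eqref{eq:main}. This also gives uniqueness.

For existence we start, as in \cite{Kry99}, with \emph{simple} data. This means that only finitely many components of $\ff$ are non-zero, and that each is a finite sum of terms $\xi1_{(t_1,t_2]}(t)\varphi(x)$, with $\xi$ bounded and $\mathcal F_{t_1}$-measurable and $\varphi\in C_c^\infty(\cO)$. Put
\begin{equation}\label{eq:simple}
z(t)=\int_0^tg^k\,dw^k_s,\qquad F=\Delta z+f^0+f^i_{x^i},\qquad u(t)=z(t)+\int_0^tP_{t-s}F(s)\,ds .
\end{equation}
By \eqref{eq:semigroup} and the symmetry of $P_t$, $u$ is a solution with data $\ff$. The functions $z$ and $F$ vanish outside a fixed compact set $K\subset\cO$, and $M:=\sup_{t,x}(|z|+|F|)$ belongs to $L_p(\Omega)$. Since $|u|\le M(1_K+U_K)$, Lemma~\ref{lem:small} gives $[u]_0<\infty$.

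Simple data are dense with respect to $\dn{\cdot}_0$. If simple $\ff_n$ converge to $\ff$, then by Theorem~\ref{thm:key} the corresponding solutions converge with respect to $[\cdot]_0$. Their limit is a solution with data $\ff$.

The last assertion follows from Remark~\ref{rem:class}. Formula \eqref{eq:rep} is verified in Section~\ref{sec:rep}.
\end{proof}

For arbitrary $\theta$ the estimate survives with a term of lower order. This is \cite[Theorem~2.5]{CKL}. There it is a step towards solvability, whereas here it is a consequence and is not used again.

\begin{corollary}\label{cor:lift}
Let $\cO=\cD$, $\theta\in\bR$, $m\ge0$, and assume \eqref{eq:Theta}. If $u\in\cK^1_{p,\theta,0}(\cD,T)$ is a solution with data $\ff$, then
\[
[u]_{m+1}\le N\big(\|u/r\|+\dn{\ff}_m\big),\qquad N=N(p,\theta,\Theta,\kappa_0,m).
\]
\end{corollary}

\begin{proof}
Let $H=|u|/r+\rho|f^0|+|f|+|g|$. By Lemma~\ref{lem:interior} it suffices to show $[u]_0\le N\|H\|$ when $\|H\|<\infty$. Take $\chi\in C_c^\infty((1/2,4))$ with $\chi=1$ on $[1,2]$. For $j\in\mathbb Z$ put $\chi_j=\chi(2^{-j}r)$ and $A_j=\{2^{j-1}<r<2^{j+2}\}$. Since $\rho\le r$, the data $(f^0_j,f_j,g_j)$ of $\chi_ju$ given by \eqref{eq:product} satisfy $\rho|f_j^0|+|f_j|+|g_j|\le N1_{A_j}H$. Theorem~\ref{thm:angle} with the parameters $(p,\Theta)$ in place of $(\theta,\Theta)$ yields a solution $v_j$ with the same data and
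\[
\|v_j/\rho\|_{p,\Theta}^p\le N\|1_{A_j}H\|^p_{p,\Theta}.
\]
By \eqref{eq:hardy}, $\|\chi_ju/\rho\|_{p,2}<\infty$. As $W_{p,\Theta}$ decreases in $\Theta$, we get $\|(\chi_ju-v_j)/\rho\|_{p,\Theta\vee2}<\infty$, so $v_j=\chi_ju$ by Theorem~\ref{thm:key}. Multiply the displayed inequality by $2^{j(\theta-p)}$, which is comparable to $r^{\theta-p}$ on $A_j$, and sum over $j$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:interior} and Theorem~\ref{thm:key}}\label{sec:proof}

We use the following theorem of Krylov \cite[Theorem~4.2]{Kry99}, in which $H^n_p=(1-\Delta)^{-n/2}L_p(\bR^2)$. \emph{For predictable $F\in L_p(\Omega_T;H_p^{-1})$ and $g\in L_p(\Omega_T\times\bR^2;\ell_2)$, the equation $dv=(\Delta v+F)dt+g^kdw^k_t$ on $\bR^2$ with $v(0)=0$ has a solution $v\in L_p(\Omega_T;H^1_p)$, and
\[
\|D^2v\|_{L_p(\Omega_T;H^{-1}_p)}\le N(p)\big(\|F\|_{L_p(\Omega_T;H^{-1}_p)}+\|g\|_{L_p(\Omega_T\times\bR^2;\ell_2)}\big),
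\]
with a constant independent of $T$.}

This is the only solution in $L_p:=L_p(\Omega_T\times\bR^2)$, because the difference of two solutions solves the homogeneous heat equation pathwise. Also, $\|v\|_{H^1_p}\le\|v\|_{L_p(\bR^2)}+\|\Delta v\|_{H_p^{-1}}$. Therefore every solution $v\in L_p$ on $\bR^2$ with data $\ff\in L_p$ satisfies
\begin{equation}\label{eq:krylov}
\|\nabla v\|_{L_p}\le N(p)\big(\lambda^{-1}\|v\|_{L_p}+\lambda\|f^0\|_{L_p}+\|f\|_{L_p}+\|g\|_{L_p}\big)
\end{equation}
with $\lambda=1$. Applying this to $\lambda^{-1}v(\lambda^2t,\lambda x)$ and the Wiener processes $\lambda^{-1}w^k_{\lambda^2t}$ gives \eqref{eq:krylov} for all $\lambda>0$.

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
Assume that the right-hand side is finite.

\emph{Step 1. The case $m=0$.} For $y\in\cO$ let $\lambda=\rho(y)$ and $\zeta(x)=\eta((x-y)/\lambda)$. On $B_{\lambda/2}(y)$ we have $\rho\sim\rho(y)$ and $r\sim r(y)$, hence $W\sim W(y)$. By \eqref{eq:product} and \eqref{eq:krylov} with $v=\zeta u$,
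\[
\E\int_0^T\!\!\int_{B_{\lambda/4}(y)}|\nabla u|^p\,dx\,dt\le N\,\E\int_0^T\!\!\int_{B_{\lambda/2}(y)}\big(|u/\rho|+\rho|f^0|+|f|+|g|\big)^pdx\,dt .
\]
Multiply by $W(y)\rho(y)^{-2}$ and integrate over $y\in\cO$. For fixed $x$,
\[
B_{\rho(x)/5}(x)\subset\{y:|x-y|<\rho(y)/4\}\subset\{y:|x-y|<\rho(y)/2\}\subset B_{\rho(x)}(x).
\]
So Fubini's theorem gives $\|\nabla u\|\le N([u]_0+\dn{\ff}_0)$.

\emph{Step 2. Higher derivatives.} Let $1\le k\le m$ and suppose that $[u]_k<\infty$. Write a derivative of order $k$ as $D^\alpha=\partial_jD^\beta$, and let $e_j$ be the $j$-th unit vector. Then $D^\alpha u$ is a solution with data $(0,\ D^\alpha f+e_jD^\beta f^0,\ D^\alpha g)$. Step~1 with the weight $\rho^{kp}W=W_{\theta+kp,\Theta+kp}$ yields
\[
\|\rho^kD^{k+1}u\|\le N\big(\|\rho^{k-1}D^ku\|+\|\rho^kD^{k-1}f^0\|+\|\rho^kD^kf\|+\|\rho^kD^kg\|\big).
\]
The lemma follows by induction on $k$.
\end{proof}

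The key estimate rests on the following computation.

\begin{lemma}\label{lem:ground}
Let $\phi,\psi\in C^\infty(\cO)$ be positive and $\sigma=\phi^{1-p}\psi$. If $u\in H^1_p$ has compact support in $\cO$, then
\[
p\int_\cO\nabla u\cdot\nabla\big(|u|^{p-2}u\,\sigma\big)dx\ge\int_\cO|u|^p\sigma\Big((p-1)\frac{-\Delta\phi}{\phi}+\frac{-\Delta\psi}{\psi}\Big)dx .
\]
\end{lemma}

\begin{proof}
Put $v=u/\phi$, so that $|u|^{p-2}u\,\sigma=\psi|v|^{p-2}v$. By the product rule,
\begin{align*}
p\,\nabla(\phi v)\cdot\nabla\big(\psi|v|^{p-2}v\big)={}&p(p-1)\phi\psi|v|^{p-2}|\nabla v|^2\\
&+(p-1)\nabla\phi\cdot\nabla\big(\psi|v|^p\big)+\nabla\psi\cdot\nabla\big(\phi|v|^p\big).
\end{align*}
Drop the first term on the right and integrate the other two by parts. It remains to note that $\psi|v|^p=|u|^p\sigma/\phi$ and $\phi|v|^p=|u|^p\sigma/\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
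Let $\dn{\ff}_0<\infty$. By \eqref{eq:product}, \eqref{eq:cutoff}, $[u]_0<\infty$ and dominated convergence, we have $[\zeta_nu-u]_0\to0$ and $\dn{\ff_{\zeta_n}-\ff}_0\to0$. So we may assume that $u$ and $\ff$ vanish outside a compact subset of $\cO$. By Lemma~\ref{lem:interior},
\begin{equation}\label{eq:first}
[u]_1\le N\big([u]_0+\dn{\ff}_0\big)<\infty .
\end{equation}
Take barriers $\phi\sim h$ and $\psi\sim h^*$ from Lemma~\ref{lem:barrier}, and put $\sigma=\phi^{1-p}\psi$ and $Q=|u|^{p-2}u\,\sigma$. By \eqref{eq:barrier} and \eqref{eq:dictionary},
\begin{equation}\label{eq:sigma}
\sigma\sim\rho^{2-p}W,\qquad|\nabla\sigma|\le N\sigma/\rho .
\end{equation}

It\^o's formula for $\int|u|^p\sigma\,dx$ gives
\begin{equation}\label{eq:ito}
\E\int_0^T\!\!\int_\cO\nabla u\cdot\nabla Q\,dx\,dt\le\E\int_0^T\!\!\int_\cO\Big(f^0Q-f\cdot\nabla Q+\frac{p-1}2|u|^{p-2}|g|^2\sigma\Big)dx\,dt .
\end{equation}
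To justify this we mollify in $x$, as in \cite{Kry10}. For each $x$, the mollification $u_\varepsilon(\cdot,x)$ is a real It\^o process starting at $0$. Its drift $\operatorname{div}(\nabla u_\varepsilon+f_\varepsilon)+f^0_\varepsilon$ and its diffusion coefficient $g_\varepsilon$ lie in $L_p(\Omega_T)$. Hence
\begin{align*}
0\le\frac1p\,\E|u_\varepsilon(T,x)|^p=\E\int_0^T\Big(&|u_\varepsilon|^{p-2}u_\varepsilon\big(\operatorname{div}(\nabla u_\varepsilon+f_\varepsilon)+f^0_\varepsilon\big)\\
&+\frac{p-1}2|u_\varepsilon|^{p-2}|g_\varepsilon|^2\Big)dt .
\end{align*}
Multiplying by $\sigma$ and integrating by parts in $x$, we get \eqref{eq:ito} for $u_\varepsilon$ and $\ff_\varepsilon$. We may let $\varepsilon\to0$, because $u_\varepsilon$, $\nabla u_\varepsilon$ and $\ff_\varepsilon$ converge in $L_p$ and are supported in a fixed compact subset of $\cO$.

By Lemma~\ref{lem:ground}, \eqref{eq:barrier} and \eqref{eq:sigma}, the left-hand side of \eqref{eq:ito} is at least $c[u]_0^p$. For the right-hand side, \eqref{eq:sigma} gives
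\[
|Q|/\rho+|\nabla Q|\le N\big(|u/\rho|+|\nabla u|\big)^{p-1}W,\qquad|u|^{p-2}\sigma\le N|u/\rho|^{p-2}W .
\]
Thus, by H\"older's inequality,
\[
[u]_0^p\le N\big(\dn{\ff}_0[u]_1^{p-1}+\dn{\ff}_0^2[u]_1^{p-2}\big).
\]
By \eqref{eq:first} and Young's inequality, this is at most $\frac12[u]_0^p+N\dn{\ff}_0^p$. Since $[u]_0<\infty$, the theorem follows.
\end{proof}

\section{Proof of the representation formula}\label{sec:rep}

We prove \eqref{eq:rep} for simple data and then show that both sides depend continuously on the data. Only local bounds are needed, so in this section constants may depend on $T$ and on the compact set $K$ below.

\emph{Step 1. Simple data.} With the notation of \eqref{eq:simple}, the stochastic Fubini theorem and \eqref{eq:semigroup} give
\[
\int_0^tP_{t-s}\Delta z(s)\,ds=\int_0^t\big(P_{t-s}g^k(s)-g^k(s)\big)dw^k_s .
\]
Insert this in \eqref{eq:simple} and integrate by parts in the term containing $f^i_{x^i}$. The result is \eqref{eq:rep}.

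\emph{Step 2. A bound on the kernel.} Let $K\subset\cO$ be compact, let $\chi\in C_c^\infty(\cO)$ equal $1$ near $K$, and put $L=\operatorname{supp}\chi$. For $x\in K$ and $0<t\le T$ write
\[
\Gamma(t,x,y)=\chi(y)\gamma_t(y-x)+R(t,x,y).
\]
Duhamel's formula, applied to $\chi\gamma_t(\cdot-x)$, shows that $R(t,x,\cdot)=\int_0^tP_{t-s}F^x(s)\,ds$, where
\[
F^x(s,y)=2\nabla\chi(y)\cdot\nabla\gamma_s(y-x)+\gamma_s(y-x)\Delta\chi(y).
\]
As $\chi$ is constant near $K$, we have $|F^x|\le N1_L$. Therefore $|R|\le NU_L(y)$. The Gaussian bound on $\Gamma$ also gives $|R|\le Ne^{-|y|}$.

Extended by zero to $t\le0$, the functions $R$ and $F^x$ satisfy $R_t-\Delta_yR=F^x$. The interior gradient estimate for the heat equation on $C=(t-\rho(y)^2/4,t]\times B_{\rho(y)/2}(y)$ reads
\[
\rho(y)|\nabla_yR(t,x,y)|\le N\sup_C|R|+N\rho(y)^2\sup_C|F^x| .
\]
The last term is bounded and vanishes for $y$ outside a compact subset of $\cO$. Moreover, each $h_{a,b}$ is comparable to $h_{a,b}(y)$ on $B_{\rho(y)/2}(y)$. So Lemma~\ref{lem:small}(i) shows that $\sup_{t,x}(|R|+\rho|\nabla_yR|)$ is a small function of $y$. By Lemma~\ref{lem:small}(ii), $R/\rho$ and $\nabla_yR$ are bounded in $L_{p'}(\cO,W^{1-p'}dy)$, uniformly in $t$ and $x$. The same is true of $R$. Indeed, $|R|\le|R|/\rho$ where $\rho\le1$, and where $\rho>1$ the weight $W^{1-p'}$ grows at most polynomially while $|R|\le Ne^{-|y|}$.

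\emph{Step 3. General data.} Apply H\"older's inequality to $R$ and Young's convolution inequality to the Gaussian part. For $0\le v\in L_p(\cO,W\,dy)$ and $t\le T$ we obtain
\[
\Big\|\int_\cO\Big(\Gamma+\frac{\Gamma}{\rho(y)}+\sqrt t\,|\nabla_y\Gamma|\Big)(t,\cdot,y)\,v(y)\,dy\Big\|_{L_p(K)}\le N\|v\|_{L_p(\cO,W\,dy)} .
\]
We use the three terms with $v=|g|$, $v=\rho|f^0|$ and $v=|f|$, respectively. Since $t^{-1/2}$ is integrable, the Lebesgue integrals in \eqref{eq:rep} converge absolutely almost everywhere on $\Omega_T\times K$. By It\^o's isometry and $p\ge2$, the stochastic integral exists for almost every $(t,x)$. The same bounds show that the right-hand side of \eqref{eq:rep} has norm at most $N\dn{\ff}_0$ in $L_2(\Omega_T\times K)$. By \eqref{eq:main}, so has the left-hand side. Both sides are linear in $\ff$ and agree for simple data, so they agree for all data. As $K$ is arbitrary, \eqref{eq:rep} follows.\qed

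\section{The stochastic heat equation on polygons}\label{sec:polygon}

Now $\cO$ is a bounded polygon, $r$ is the distance to the set of its vertices, and $\kappa_0$ is its largest interior angle. The only thing left to do is to construct the barriers.

\begin{lemma}\label{lem:polygon}
Lemma~\ref{lem:barrier} holds for the polygon $\cO$.
\end{lemma}

\begin{proof}
Fix an admissible pair $(a,b)$ and write $h=h_{a,b}$.

\emph{Step 1. A barrier near the boundary.} Every $y\in\partial\cO$ is the centre of a disc $B$ such that some smooth function satisfies \eqref{eq:barrier} on $\cO\cap B$. If $y$ is a vertex with angle $\kappa$, then $|a|<\pi/\kappa_0\le\pi/\kappa$, and we take the barrier of the angular domain that coincides with $\cO$ near $y$. For small $B$ the two domains have the same $\rho$ and $r$ on $\cO\cap B$. If $y$ is not a vertex, then $\rho$ is affine and $r\sim1$ near $y$, and we take $\rho^b$.

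Cover $\partial\cO$ by finitely many such discs $B_j$, $j\ge1$, with functions $\phi_j$. Choose non-negative $\xi_0\in C_c^\infty(\cO)$ and $\xi_j\in C_c^\infty(B_j)$ with $\sum_{j\ge0}\xi_j=1$ on $\overline\cO$, and put
\[
\tilde\phi=\xi_0+\sum_{j\ge1}\xi_j\phi_j .
\]
Since $\rho$ is bounded, every term of $\nabla\tilde\phi$ or $\Delta\tilde\phi$ in which a derivative falls on some $\xi_j$ has modulus at most $Nh/\rho$. Hence
\[
\tilde\phi\sim h,\qquad|\nabla\tilde\phi|\le Nh/\rho,\qquad-\Delta\tilde\phi\ge\big(c(1-\xi_0)-N\rho\big)h/\rho^2 .
\]
In particular, there is $\delta>0$ such that $-\Delta\tilde\phi\ge\frac c2h/\rho^2$ on $\{\rho<\delta\}$.

\emph{Step 2. Correction in the interior.} Take $0\le\chi\in C_c^\infty(\cO)$ with $\chi\ge1+|\Delta\tilde\phi|$ on the compact set $\{\rho\ge\delta\}$. Since $\cO$ satisfies the exterior cone condition, the classical Dirichlet problem $-\Delta V=\chi$, $V|_{\partial\cO}=0$ has a solution $V\in C^\infty(\cO)\cap C(\overline\cO)$ \cite[Theorem~4.3]{GT}, and $V\ge0$.

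Choose $N$ with $V\le N\tilde\phi$ on $\operatorname{supp}\chi$. On $\cO\setminus\operatorname{supp}\chi$ the function $N\tilde\phi-V$ is superharmonic and has non-negative lower limits at the boundary. By the maximum principle, $V\le N\tilde\phi$ on all of $\cO$. For $x$ close to $\partial\cO$, $V$ is non-negative and harmonic on $B_{\rho(x)}(x)$, so $|\nabla V(x)|\le2V(x)/\rho(x)$. On the remaining compact set $\nabla V$ is bounded. Thus $\phi=\tilde\phi+V$ has the first two properties in \eqref{eq:barrier}. It has the third because $-\Delta\phi=-\Delta\tilde\phi+\chi$ is at least $\frac c2h/\rho^2$ on $\{\rho<\delta\}$ and at least $1$ on $\{\rho\ge\delta\}$.
\end{proof}

\begin{thm}[Existence, uniqueness and regularity on polygons]\label{thm:polygon}
Let $\cO$ be a polygon, assume \eqref{eq:theta} and \eqref{eq:Theta}, and let $\ff$ be predictable with $\dn{\ff}_0<\infty$. Then there is exactly one solution $u$ with data $\ff$ and $[u]_0<\infty$. For every $m\ge0$,
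\[
[u]_{m+1}\le N\dn{\ff}_m,\qquad N=N(p,\theta,\Theta,\cO,m).
\]
If $\Theta=2$ and \eqref{eq:CKLdata} holds, then $u$ is the unique solution in $\cK^1_{p,\theta,0}(\cO,T)$.
\end{thm}

\begin{proof}
With Lemma~\ref{lem:polygon} in place of Lemma~\ref{lem:barrier}, the proofs of Lemma~\ref{lem:interior}, Theorem~\ref{thm:key}, Lemma~\ref{lem:small} and Theorem~\ref{thm:angle} apply word for word.
\end{proof}

\begin{remark}
By Remark~\ref{rem:class}, the case $\Theta=2$ gives \cite[Theorem~5.4]{CKL} for $m=0$ and \cite[Theorem~5.6]{CKL} for general $m$. The constants in \cite{CKL} also depend on the fixed polygon, through a partition of unity, although this is not displayed there. Unlike those constants, ours do not depend on $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anc} A.~Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\bR^n$}, J. London Math. Soc. (2) \textbf{34} (1986), 274--290.

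\bibitem{BJLP} K.~Bogdan, T.~Jakubowski, J.~Lenczewska, and K.~Pietruska-Pa{\l}uba, \emph{Optimal Hardy inequality for the fractional Laplacian on $L^p$}, arXiv:2103.06550.

\bibitem{Cio} P.~A. Cioica-Licht, \emph{An $L_p$-theory for the stochastic heat equation on angular domains in $\bR^2$ with mixed weights}, arXiv:2003.03782.

\bibitem{CKL} P.~A. Cioica-Licht, K.-H. Kim, and K.~Lee, \emph{On the regularity of the stochastic heat equation on polygonal domains in $\bR^2$}, J. Differential Equations \textbf{267} (2019), 6447--6479; arXiv:1809.00429.

\bibitem{CKLL} P.~A. Cioica-Licht, K.-H. Kim, K.~Lee, and F.~Lindner, \emph{An $L_p$-estimate for the stochastic heat equation on an angular domain in $\bR^2$}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{6} (2018), 45--72.

\bibitem{CLW} P.~A. Cioica-Licht, E.~Lorist, and P.~T. Werner, \emph{$H^\infty$-calculus for the Dirichlet Laplacian on conical domains}, arXiv:2509.09519.

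\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Kim04} K.-H. Kim, \emph{On stochastic partial differential equations with variable coefficients in $C^1$ domains}, Stochastic Process. Appl. \textbf{112} (2004), 261--283.

\bibitem{Kim14} K.-H. Kim, \emph{A weighted Sobolev space theory of parabolic stochastic PDEs on non-smooth domains}, J. Theoret. Probab. \textbf{27} (2014), 107--136.

\bibitem{KLS} K.-H. Kim, K.~Lee, and J.~Seo, \emph{Sobolev space theory and H\"older estimates for the stochastic partial differential equations on conic and polygonal domains}, arXiv:2103.15372.

\bibitem{KN} V.~Kozlov and A.~Nazarov, \emph{The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients in a wedge}, Math. Nachr. \textbf{287} (2014), 1142--1165.

\bibitem{Kry99} N.~V. Krylov, \emph{An analytic approach to SPDEs}, Stochastic partial differential equations: six perspectives, Math. Surveys Monogr., vol.~64, Amer. Math. Soc., 1999, pp.~185--242.

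\bibitem{Kry99b} N.~V. Krylov, \emph{Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space}, Comm. Partial Differential Equations \textbf{24} (1999), 1611--1653.

\bibitem{Kry10} N.~V. Krylov, \emph{It\^o's formula for the $L_p$-norm of stochastic $W^1_p$-valued processes}, Probab. Theory Related Fields \textbf{147} (2010), 583--605.

\bibitem{Nec} J.~Ne\v{c}as, \emph{Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{16} (1962), 305--326.

\bibitem{Seo23} J.~Seo, \emph{Sobolev space theory for Poisson's and the heat equations in non-smooth domains via superharmonic functions and Hardy's inequality}, arXiv:2304.10451.

\bibitem{Seo24} J.~Seo, \emph{Weighted Sobolev space theory for the heat equation and the time-fractional heat equation in non-smooth domains}, arXiv:2411.06761.

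\end{thebibliography}

\end{document}
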